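# Sharp bounds on the formation time of shock waves in the unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the time at which a planar perturbation of the unitary Fermi gas develops a shock, within ideal hydrodynamics and for arbitrary amplitude, shape and initial velocity. The upper and lower bounds are explicit, contain only the extreme initial slopes of the Riemann invariants, and cannot be improved in terms of these quantities. They hold for every adiabatic index $1<\gamma\le3$, including flows with vacuum. For a unitary gas released from rest, the breaking time multiplied by the largest slope of the local sound velocity always lies between $(4-2\sqrt2)/3$ and $2/3$. We also find the best constants at each density contrast, together with the profiles which break first and last.

---

A smooth pulse in a compressible fluid steepens as it travels, and after a time $T_s$ its gradient diverges [1]. In strongly interacting Fermi gases the resulting fronts have been seen in colliding clouds [2], and a recent experiment in a box has confirmed the planar Euler equations at unitarity for rarefaction waves of large amplitude [3]. Salasnich [4], adapting an argument of Damski [5], estimated $T_s$ for a Gaussian pulse of relative height $2\eta$ and width $\sigma$. Treating its two halves as independent simple waves, he found

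$$T_s\simeq\frac{\sigma}{2c_s\,|(1+\eta)^{1/3}-1|},\tag{1}$$

where $c_s$ is the bulk sound velocity. Isoard, Kamchatnov and Pavloff [6] included the interaction of the two halves for a single hump at rest. Their hodograph solution is exact at unitarity, while their explicit formula for $T_s$ is approximate. Rigorous estimates go back to Lax [7]. For large data and $1<\gamma<3$, Chen, Pan and Zhu [8] proved that any initial compression leads to breaking, and Chen [9] sharpened the density estimate on which that proof rests. The bounds on $T_s$ obtained in this way depend on the smallest initial density and diverge when it tends to zero.

In this paper we determine the best possible bounds on $T_s$ in terms of the extreme initial slopes. No estimate of the density is needed. The main step is a comparison principle: no flow outlives the flow with spatially uniform slopes that has the same strongest compression and the same strongest opposing rarefaction. The general result is Eq. (7). For the unitary gas released from rest, which is the situation of Refs. [4,6], we then prove the finer bounds (14) and (15). All statements concern the dispersionless equations. The ripples produced after $T_s$ by a quantum gradient term are studied in Refs. [4,10].

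The relative density $\rho(z,t)$ and the velocity $v(z,t)$ of a planar flow satisfy

$$\rho_t+(\rho v)_z=0,\qquad v_t+vv_z+\frac{c^2}{\rho}\rho_z=0,\qquad c=c_s\rho^{(\gamma-1)/2}.\tag{2}$$

The unitary gas has $\gamma=5/3$. Averaging it over a transverse harmonic trap gives $\gamma=7/5$, and a molecular condensate has $\gamma=2$. We allow any $1<\gamma\le3$ and set

$$\nu=\frac{\gamma+1}{2(\gamma-1)},\qquad \kappa=\nu-1\ge0,$$

so that $\nu=2$ and $\kappa=1$ at unitarity. The Riemann invariants $R=c+\frac{\gamma-1}{2}v$ and $S=c-\frac{\gamma-1}{2}v$ obey

$$D_+R=0,\qquad D_-S=0,\qquad D_\pm=\partial_t+\lambda_\pm\partial_z,\tag{3}$$

with $\lambda_+=v+c=\nu R-\kappa S$ and $\lambda_-=v-c=\kappa R-\nu S$. For the slopes $p=R_z$ and $q=-S_z$, differentiation gives

$$D_+p=-p(\nu p+\kappa q),\qquad D_-q=-q(\nu q+\kappa p).\tag{4}$$

Negative slopes are compressions and positive slopes are rarefactions. The density does not appear on the right-hand sides.

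We take smooth initial values of $R$ and $S$ on the line, bounded together with their derivatives, with $c\ge0$. Equations (3) then have a unique smooth solution, which continues as long as $p$ and $q$ are bounded [11]. The breaking time $T_s$ is its maximal time of existence. Writing $x_+=\max(x,0)$, we define the extreme rates of compression and rarefaction

$$P_1=\sup_z(-p)_+,\quad P_2=\sup_z(-q)_+,\quad Q_1=\sup_z p_+,\quad Q_2=\sup_z q_+.\tag{5}$$

For $P>0$ and $Q\ge-P$ we also define

$$\mathcal T(P,Q)=\frac1P\int_0^1 s^\kappa\Big[1+(1-s)\frac QP\Big]^\kappa ds,\tag{6}$$

and we put $\mathcal T(0,Q)=\infty$. Reflection of $z$ exchanges the two families, so we may suppose that $P_1\ge P_2$ initially.

*If $P_1>0$, then, with the rates (5) taken at $t=0$,*

$$\mathcal T(P_1,-P_2)\le T_s\le\min\{\mathcal T(P_1,Q_2),\ \mathcal T(P_2,Q_1)\}.\tag{7}$$

*For any four positive rates, each bound is approached arbitrarily closely by smooth, compactly supported perturbations of the uniform gas with positive density.*

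At unitarity the integral is elementary, and Eq. (7) contains

$$\frac1{2P_1}-\frac{P_2}{6P_1^2}\le T_s\le\frac1{2P_1}+\frac{Q_2}{6P_1^2}.\tag{8}$$

The term $1/(2P_1)$ is the breaking time of a simple wave. The other terms are the largest advance and the largest delay that a counter-propagating wave can cause.

To prove Eq. (7) we first consider uniform slopes $p=-P(t)$ and $q=Q(t)$, for which Eqs. (4) become

$$\dot P=P(\nu P-\kappa Q),\qquad \dot Q=Q(\kappa P-\nu Q).\tag{9}$$

These affine flows and their collapse are known, for instance in shallow water [12], and the same equations govern the slopes at a smooth vacuum point [13]. The property we need is that, for $Q>-P$,

$$P(\nu P-\kappa Q)\,\partial_P\mathcal T+Q(\kappa P-\nu Q)\,\partial_Q\mathcal T=-1.\tag{10}$$

Indeed, write $\mathcal T=\Phi(r)/P$ with $r=Q/P$. The left-hand side of Eq. (10) is then the negative of

$$(\nu-\kappa r)\Phi+r(1+r)\Phi'=\int_0^1\frac{\partial}{\partial s}\Big\{s^\nu\big[1+(1-s)r\big]^\kappa\Big\}ds=1.$$

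Along Eqs. (9) one has $\dot r=-Pr(1+r)$, so $r$ stays between $0$ and its initial value. Thus $\Phi(r)$ is bounded above and away from zero, while $\mathcal T$ decreases at unit rate. The solution of Eqs. (9) therefore diverges exactly at the time $\mathcal T(P(0),Q(0))$. For $Q=-P$ the same conclusion follows directly from $\dot P=(\nu+\kappa)P^2$.

Let us now take an arbitrary flow on a closed time interval before $T_s$. By Eqs. (4), each slope keeps its sign along its own characteristics and is uniformly Lipschitz in time along them. Hence the rates (5) are Lipschitz functions of $t$. At almost every time they satisfy

$$P_1(\nu P_1-\kappa Q_2)\le\dot P_1\le P_1(\nu P_1+\kappa P_2),\qquad \dot Q_2\le Q_2(\kappa P_1-\nu Q_2),\tag{11}$$

together with the inequalities obtained by exchanging the indices.

To check this, fix $t$ and choose $+$ characteristics on which the values $f_n$ of $-p$ tend to $P_1(t)$. Since $f_n\le P_1$ at all times, for $h>0$ we have

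$$P_1(t+h)-P_1(t)\ge\limsup_n\,[f_n(t+h)-f_n(t)],$$

$$P_1(t)-P_1(t-h)\le\liminf_n\,[f_n(t)-f_n(t-h)].$$

On these intervals $\dot f_n=f_n(\nu f_n-\kappa q)$, where $f_n=P_1(t)+O(h)+o(1)$ and $-P_2\le q\le Q_2$. Dividing by $h$ and letting $h\to0$ gives the two bounds on $\dot P_1$. The bound on $\dot Q_2$ follows from the backward difference along $-$ characteristics on which $q$ tends to $Q_2(t)$, using $p\ge-P_1$.

For $Q\ge0$, Eq. (6) shows that $\partial_P\mathcal T<0$ and $\partial_Q\mathcal T\ge0$. Equations (10) and (11) then give

$$\frac{d}{dt}\mathcal T\big(P_1(t),Q_2(t)\big)\le-1.\tag{12}$$

As $\mathcal T$ is positive, the solution cannot survive beyond the initial value of $\mathcal T(P_1,Q_2)$. The same applies to $\mathcal T(P_2,Q_1)$, which proves the upper bound.

For the lower bound consider the system $\dot x=x(\nu x+\kappa y)$, $\dot y=y(\nu y+\kappa x)$, started from $(P_1,P_2)$. For $x,y\ge0$, each right-hand side is nondecreasing in the other variable. The comparison theorem for such systems [14] and Eqs. (11) give $P_1\le x$ and $P_2\le y$. Since $(x,-y)$ solves Eqs. (9), both compression rates stay finite before the time $\mathcal T(P_1,-P_2)$. So do the rarefaction rates, because $\dot Q_2\le\kappa P_1Q_2$ and $\dot Q_1\le\kappa P_2Q_1$. This completes the proof of Eq. (7).

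Affine flows are unbounded in space, so they do not by themselves show that the bounds are optimal for localized pulses. We localize them by switching off the slopes slowly. Let $(\bar p(t),\bar q(t))$ be a spatially uniform solution of Eqs. (4), finite on $[0,T]$, with initial value $(p_0,q_0)$. Take a smooth, compactly supported function $\Theta(s)\ge0$ with maximum $1$. For small $\varepsilon>0$, define the initial sound velocity $c_0$ and a cutoff $\theta$ parametrically by

$$c_0=c_s\exp\Big[\frac{p_0-q_0}{2\varepsilon}\int_{-\infty}^s\Theta\,ds'\Big],\qquad \frac{dz}{ds}=\frac{c_0}{\varepsilon},\qquad \theta=\Theta(s).$$

Let the initial velocity vanish on the far left and have derivative $(p_0+q_0)\theta/(\gamma-1)$. The initial slopes are then $(\theta p_0,\theta q_0)$, and $c_0\theta_z=\varepsilon\Theta'$. To the right of the support of $\theta$ we bring the gas back to the state $(c_s,0)$, keeping $c_0>0$ and $|p|,|q|\le\varepsilon$.

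At later times let $\theta$ be carried by the fluid, $\theta_t+v\theta_z=0$. Then

$$D_\pm\theta=\pm c\theta_z,\qquad (\partial_t+v\partial_z)(c\theta_z)=-\nu(p+q)\,c\theta_z.$$

For each constant $\theta\in[0,1]$, the pair $(\theta\bar p(\theta t),\theta\bar q(\theta t))$ solves Eqs. (4). We measure the distance from this family by

$$e(t)=\sup_z|p-\theta\bar p(\theta t)|+\sup_z|q-\theta\bar q(\theta t)|.$$

As long as $t\le T$ and $e\le1$, the slopes are bounded independently of $\varepsilon$, and therefore $|D_\pm\theta|\le C\varepsilon$. Subtracting the equations and integrating along characteristics gives $e(t)\le C\varepsilon+C\int_0^te\,dt'$, with $C$ independent of $\varepsilon$. By Gronwall's inequality $e=O(\varepsilon)$. For small $\varepsilon$ the value $e=1$ is never reached, and so $T_s>T$.

Now choose $T$ below the upper bound in Eq. (7). Place two such pulses, with $(p_0,q_0)=(-P_1,Q_2)$ and $(Q_1,-P_2)$, so far apart that they do not meet before $T$. For small $\varepsilon$ the resulting data have the four prescribed rates and $T_s>T$. Hence the upper bound is optimal.

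For the lower bound take $(p_0,q_0)=(-P_1,-P_2)$ and $T<\mathcal T(P_1,-P_2)$. At time $T$ the pulse has $P_1(T)\ge|\bar p(T)|-O(\varepsilon)$ and $Q_2(T)=O(\varepsilon)$. The upper bound, applied from that time, gives

$$\limsup_{\varepsilon\to0}T_s\le T+\frac{1}{\nu|\bar p(T)|}.$$

The right-hand side tends to $\mathcal T(P_1,-P_2)$ when $T$ does. A distant pulse with $(p_0,q_0)=(Q_1,Q_2)$ supplies the other two rates without delaying the breaking. Hence the lower bound is optimal too.

The upper bound does not require a polytropic law, which is useful in the BCS-BEC crossover. Suppose that the density is positive and that $\Gamma=d\ln c/d\ln\rho$ lies between $(\gamma-1)/2$ and $1$. Define $p,q=\frac{\gamma-1}{2}(v_z\pm c\rho_z/\rho)$. Equations (4) then hold with $\nu$ and $\kappa$ replaced by $(1\pm\Gamma)/(\gamma-1)$, and the argument for Eqs. (11) gives

$$\dot P_1\ge P_1\frac{P_1-Q_2+\Gamma_0(P_1+Q_2)}{\gamma-1},\qquad \dot Q_2\le Q_2\frac{P_1-Q_2-\Gamma_0(P_1+Q_2)}{\gamma-1},$$

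where $\Gamma_0=(\gamma-1)/2$. These are exactly the two inequalities used in Eq. (12).

We turn to a polytropic gas released from rest, as when the laser beam holding the perturbation is switched off. Let $a(z)$ be the initial sound velocity and let $K=\sup|a'|>0$. Initially $R=S=a$ and $p=-q=a'$, so Eq. (7) gives

$$\frac{\gamma-1}{2}\le KT_s\le\int_0^1(1-u^2)^\kappa du.\tag{13}$$

The upper constant is $8/15$, $2/3$ and $\pi/4$ for $\gamma=7/5$, $5/3$ and $2$, respectively. It is optimal, since the pulses constructed above are at rest when $p_0+q_0=0$.

For a bright pulse with a single hump the lower constant can be raised to $1/\nu$. A compressive $+$ characteristic then starts on the falling flank and is crossed only by $-$ characteristics coming from its right. These carry $q\ge0$, so $D_+|p|\le\nu p^2$. The other family behaves in the same way.

At unitarity the optimal constants can be found for every density contrast. Let $c_{\min}=\inf a>0$ and $c_{\max}=\sup a$, and put

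$$\delta=\min\Big\{\frac{c_{\max}-c_{\min}}{c_{\max}+c_{\min}},\ \sqrt2-1\Big\}.$$

*For $\gamma=5/3$, every profile released from rest satisfies*

$$T_s\le\inf_z\frac{2a^2}{(3a^2+c_{\min}^2)\,|a'|}\tag{14}$$

*and*

$$\frac{3-3\delta+3\delta^2+\delta^3}{6}\le KT_s\le\frac{2}{3+c_{\min}^2/c_{\max}^2}.\tag{15}$$

*Both constants in Eq. (15) are optimal for each value of $c_{\max}/c_{\min}$.*

Both constants tend to $1/2$ for weak pulses. Their extreme values are $(4-2\sqrt2)/3\simeq0.39$ and $2/3$. The right inequality in Eq. (15) follows at once from Eq. (14).

The proof uses two exact relations. The first is Lax's integral [7]. Along the $+$ characteristic starting at $z=\alpha$ one has $R=A\equiv a(\alpha)$, $2c=A+S$ and $D_+c=-cq$. Equations (4) give $D_+(c/p)=2c$ when $p\ne0$, so that

$$p=\frac{c\,a'(\alpha)}{A+a'(\alpha)J(t)},\qquad J(t)=\int_0^t(A+S)\,dt'.\tag{16}$$

Since $c_{\min}\le c\le c_{\max}$, the slopes remain bounded as long as the denominators, and their mirror images for $q$, stay away from zero. The crude estimate $S\ge0$ already gives $KT_s\le1$. To do better we need to know how fast $S$ can change along the characteristic.

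This is supplied by the second relation. It is a form of Riemann's solution, equivalent for a single hump to that of Ref. [6], and we derive it by the conservation-law method of Refs. [15,16]. Suppose that the $+$ characteristic from $\alpha$ meets the $-$ characteristic from $\beta>\alpha$ at a time $t<T_s$. At that point $S=B\equiv a(\beta)$. With $A$ and $B$ held fixed, define

$$\mathcal D=RS+AB+\tfrac12(A-B)(R-S),$$

$$\mathcal F=RS(R-S)+\tfrac12(A-B)(R^2-RS+S^2).$$

Equations (3) imply $\mathcal D_t+\mathcal F_z=0$. Moreover,

$$\mathcal F-\lambda_+\mathcal D=-\tfrac12A^2(A+3B)\quad\text{when }R=A,$$

$$\mathcal F-\lambda_-\mathcal D=\tfrac12B^2(B+3A)\quad\text{when }S=B.$$

The integral of $\mathcal D$ between the two characteristics therefore decreases at the constant rate $(A+B)^3/2$. It vanishes when they meet, whence

$$t=\frac{2}{(A+B)^3}\int_\alpha^\beta\big[a(y)^2+AB\big]\,dy.\tag{17}$$

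No monotonicity of the profile is required.

To obtain Eq. (14), let $F(x)=(3x-c_{\min}^2/x)/2$ and define $T$ by $1/T=\sup|\partial_zF(a)|$. This $T$ is the right-hand side of Eq. (14). Suppose that $T_s>T$. If $S$ has fallen from $A$ to a value $B$ at time $t$, then $a(y)$ takes all values between $B$ and $A$ in Eq. (17). Using $dy\ge T|dF(a)|$, we find $t\ge t_*(B)$, where

$$t_*(B)=\frac{2T}{(A+B)^3}\int_B^A(x^2+AB)F'(x)\,dx=T-2T\frac{\partial}{\partial B}\frac{B(B^2-c_{\min}^2)}{(A+B)^2}.\tag{18}$$

The last derivative equals $[3AB^2+B^3-c_{\min}^2(A-B)]/(A+B)^3$. It is positive and increasing for $c_{\min}\le B\le A$, so $t_*$ is decreasing and smaller than $T$. During $[0,T]$, the invariant $S$ thus spends at least a time $t_*(B)$ above each level $B$. Integrating over the levels,

$$J(T)\ge(A+c_{\min})T+\int_{c_{\min}}^At_*(B)\,dB=T\,\frac{3A^2+c_{\min}^2}{2A}=TAF'(A).\tag{19}$$

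After a reflection if necessary, we can choose $\alpha$ so that $TF'(A)a'(\alpha)$ is arbitrarily close to $-1$. The denominator in Eq. (16) at time $T$ is then either nonpositive or arbitrarily small, while the numerator stays away from zero. This contradicts $T_s>T$ and proves Eq. (14).

The same calculation identifies the profile which breaks last. It is the ramp from $c_{\max}$ down to $c_{\min}$ given by

$$3a-\frac{c_{\min}^2}{a}=\text{const}-\frac{2z}{T},\tag{20}$$

continued by constants. Round its corners over a length $\ell$, preserving monotonicity and $|\partial_zF(a)|\le1/T$. Then $q\ge0$ everywhere. On every compressive characteristic, Eq. (17) and the monotonicity of $t_*$ show that $S$ spends at most a time $t_*(B)+O(\ell)$ above each level $B\in(c_{\min},A)$. Consequently

$$J(t)\le TAF'(A)-(A+c_{\min})(T-t)+O(\ell),$$

and Eq. (16) gives $T_s\ge T-O(\ell)$. As $\ell\to0$, $KT$ tends to $1/F'(c_{\max})$, which is the upper constant in Eq. (15). Two distant ramps facing opposite ways form a localized pulse, bright or dark, with the same property.

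For the lower bound we ask how fast $S$ can rise. If it has reached $B=bA$ with $b>1$, then Eq. (17) and $dy\ge|da|/K$ give

$$Kt\ge\frac{2}{(A+B)^3}\int_A^B(x^2+AB)\,dx=u-\frac{u^3}{3}\equiv\tau(b),\qquad u=\frac{b-1}{b+1}.\tag{21}$$

Here $b$ cannot exceed $b_m=c_{\max}/c_{\min}$. Integration over the levels now yields

$$\frac{KJ(t)}{A}\le2Kt+\int_1^{b_m}\big(Kt-\tau(b)\big)_+db=\max_{1\le b\le b_m}\Big[(1+b)Kt-\int_1^b\tau\,db'\Big],\tag{22}$$

where the equality holds because $\tau$ is increasing. The denominators in Eq. (16) are uniformly positive while this expression is less than $1$. That is the case while $Kt$ is smaller than the minimum over $1\le b\le b_m$ of

$$G=\frac{1+\int_1^b\tau\,db'}{1+b}=\frac{3-3u+3u^2+u^3}{6}.$$

The second form is checked from $G(0)=1/2$ and $G+(1-u)\,dG/du=u-u^3/3$. Since $dG/du=(u^2+2u-1)/2$, the minimum is at $u=\delta$. The same argument applies to the other family, and the lower bound in Eq. (15) follows.

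The profile which breaks first is the dark notch $a=\min\{c_{\min}+K|z|,\,c_{\max}\}$. Round its corners over a length $\ell$, keeping its extreme values and its largest slope. Start the $+$ characteristic at a distance $O(\ell)$ to the left of the bottom, where $a'=-K$. Along it, Eq. (21) is an equality up to $O(\ell)$ until $S$ reaches $c_{\max}$, so Eq. (22) is also an equality up to $O(\ell)$. Therefore $KT_s\le G(\delta)+O(\ell)$, and the lower constant is optimal.

Equation (14) gives a rigorous counterpart of the estimate (1) in terms of height and width alone. Consider a bright pulse at rest, with $\rho\ge1$, whose density falls from $1+2\eta$ to $1$ within a distance $w$. Applying the mean value theorem to $F(a)$, we obtain

$$T_s\le\frac{w}{c_s}\,\frac{2H}{(H-1)(3H+1)},\qquad H=(1+2\eta)^{1/3},\tag{23}$$

whatever the shape. The ramps (20) approach equality at every amplitude.

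Finally we apply the bounds to the Gaussian $\rho=1+2\eta\,e^{-z^2/(2\sigma^2)}$ of Ref. [4], measuring times in units of $\sigma/c_s$. For the two amplitudes simulated there we evaluate Eq. (14) at the point of largest $|a'|$. The bright pulse $\eta=0.3$ has $K\simeq0.0995$, and with the single-hump lower bound we get $5.02<T_s<5.26$, whereas Eq. (1) gives $5.47$. The dark pulse $\eta=-0.2$ has $K\simeq0.0984$ and $4.68<T_s<5.25$, whereas Eq. (1) gives $6.98$.

The difference grows for strong pulses. For $\eta>0$ one has $K\le(2\eta)^{1/3}/\sqrt{3e}$, so as $\eta\to\infty$ the true breaking time is more than twice the estimate (1). For $\eta\to-1/2$ the density near the center is approximately $1+2\eta+z^2/(2\sigma^2)$, and $K$ diverges as $(1+2\eta)^{-1/6}$. By Eq. (15), $T_s$ then vanishes as $(1+2\eta)^{1/6}$, while Eq. (1) tends to the finite value $2.42$. In a real gas this behavior requires the core of the hole to remain wide compared with the local interparticle spacing.

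In conclusion, the breaking time of any planar polytropic flow with $1<\gamma\le3$ lies between the collapse times of two affine flows, and both limits are approached by localized pulses. For the unitary Fermi gas released from rest, the largest slope of $\rho^{1/3}$ alone fixes $T_s$ to within a factor $1+1/\sqrt2$, and the density contrast narrows this to the optimal interval (15). Both quantities can be read from an image of the initial cloud, so the bounds could be tested in a box trap such as that of Ref. [3].
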